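\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\vx}{\underline{x}}
\newcommand{\vs}{\underline{s}}
\newcommand{\tl}{{\otimes L}}
\newcommand{\CP}{\mathsf{CP}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title{Generalized List Decoding via the Chain Rule}
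\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the criterion of Zhang, Budkuley and Jaggi for list decoding over \emph{general adversarial channels}:
\begin{quote}
$(L-1)$-list decodable codes of positive rate exist \emph{if and only if} some \emph{completely positive} distribution of order $L$ with an admissible marginal lies outside the \emph{confusability set}.
\end{quote}
The original converse combines the hypergraph Ramsey theorem, copositive duality, double counting, and a separate theorem on asymmetric distributions. We replace these by two steps:
\begin{enumerate}
\item picking codewords one at a time by the pigeonhole principle, and
\item telescoping a sum of conditional entropies.
\end{enumerate}
The original proof assumes a positive gap between the completely positive distributions and the non-confusable ones. We recover its conclusion under that assumption, and we remove the assumption whenever the noise constraint set has an interior point. Examples show that, with no assumption at all, the converse is false for reasons of integrality.
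\end{abstract}

\section{Warmup}
\label{sec:warmup}
The whole idea is visible in a numerical example. Alice sends $n$ bits to Bob, where $10\mid n$, and James may flip $0.3n$ of them. Let us see why no exponentially large code allows Bob to decode uniquely.
\begin{enumerate}
\item \textbf{Pigeonhole.} Keep the codewords of the most popular weight and take out one of them, $\vx_1$. Of the rest, keep those whose joint type with $\vx_1$ is the most popular, and take out $\vx_2$. Then do the same with the joint type with $(\vx_1,\vx_2)$, and so on up to $\vx_{51}$. Each round costs a factor polynomial in $n$, so the code does not run out.
\item \textbf{Chain rule.} Read these codewords at one uniformly random position, obtaining bits $\bx_1,\dots,\bx_{51}$. Given the first $t$ bits, all later bits have the same conditional law. So the numbers $h_t=H(\bx_{t+1}|\bx_1,\dots,\bx_t)\in[0,1]$ satisfy
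\[h_t-h_{t+1}=I(\bx_{t+1};\bx_{t+2}|\bx_1,\dots,\bx_t).\]
One of these $50$ differences is at most $1/50$.
\end{enumerate}
Two conditionally i.i.d.\ bits differ with probability at most $1/2$. By Pinsker's inequality, $\bx_{t+1}$ and $\bx_{t+2}$ then differ with probability at most $1/2+\sqrt{1/100}=0.6$. James can therefore turn $\vx_{t+1}$ and $\vx_{t+2}$ into the same word.

Hamming distance entered only after the two steps. The steps themselves work for every alphabet, channel and list size.

\section{Introduction}
\label{sec:intro}
A code is $(L-1)$-list decodable if no channel output can be reached from $L$ different codewords. For fixed $L$, the best rate of such codes is unknown even for bit-flips. What is known is the noise level at which it drops to zero, called the \emph{Plotkin point}. For bit-flips it is $1/4$ when $L=2$ \cite{Plo60}, and Blinovsky \cite{Bli86} found it for all $L$.

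In a general adversarial channel, the output is an arbitrary letter-by-letter function of the codeword and the noise, and both are constrained through their types. Wang, Budkuley, Bogdanov and Jaggi \cite{WBBJ19} located the Plotkin point of such channels for $L=2$. Zhang, Budkuley and Jaggi \cite{ZBJ19} did so for all $L$. Their theorem says that if any code of positive rate works, then so does a time-shared i.i.d.\ random code. See \cite{DJLSZ24} for the wider context.

\section{Our contributions}
\label{sec:contributions}
\begin{enumerate}
\item We prove both directions of the criterion of \cite{ZBJ19} (Theorems \ref{thm:ach} and \ref{thm:conv}) from textbook facts. The core is that every large code contains $L$ codewords whose joint type is nearly completely positive (Theorem \ref{thm:plotkin}). This takes two lemmas of a few lines each.
\item The proof in \cite{ZBJ19} works strictly above the Plotkin point, where a certain gap $\rho$ is positive. There it bounds constant composition codes by a constant. We recover this for every channel.
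\item We also treat the case $\rho=0$. We do so exactly when the noise constraint set is full-dimensional, and up to an arbitrarily small slack in the noise constraint otherwise (Corollary \ref{cor:slack}). The converse is stated in \cite{ZBJ19} with no such qualification, but Example \ref{ex:false} shows that one is needed.
\end{enumerate}

\section{Overview of techniques}
\label{sec:techniques}
\begin{enumerate}
\item The earlier proofs extract an \emph{equicoupled} subcode, in which all ordered $L$-tuples have nearly the same joint type. We ask only that later codewords look alike when viewed from the earlier ones. The pigeonhole principle gives this exactly.
\item The earlier proofs show that the common joint type is nearly symmetric, and then rule out each copositive witness by double counting. We write down a nearby completely positive distribution directly, using the first few codewords as the time-sharing variable. Symmetry is never discussed.
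\item At the Plotkin point, being nearly confusable is not enough. We shorten the code slightly, and James uses the positions where all codewords agree to absorb the error.
\end{enumerate}

\section{Prior work}
\label{sec:prior}
\subsection{Blinovsky \cite{Bli86}, Koml\'os \cite{Kom90} and Bondaschi--Dalai \cite{BD19}}
Ramsey extraction followed by double counting goes back to Blinovsky. Koml\'os showed that long sequences of random variables contain nearly symmetric pairs. Bondaschi and Dalai, working on error exponents, give a streamlined extension to tuples. This is the simplest treatment of the symmetry step that we know. It still needs the hypergraph Ramsey theorem before it and double counting after it. For Hamming-type constraints, sharp size bounds above the Plotkin point appear in \cite{ABP19,RYZ23}.

\subsection{Wang--Budkuley--Bogdanov--Jaggi \cite{WBBJ19} and Zhang--Budkuley--Jaggi \cite{ZBJ19}}
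The model, the criterion and the time-sharing construction of Sec.~\ref{sec:ach} come from these papers. Their converse could be shortened by passing from Ramsey's theorem to an infinite limit and quoting the theorems of Ryll-Nardzewski \cite{RN57} and de Finetti. That moves the work into the quoted theorems, none of which is used here.

\subsection{Erd\H{o}s--Rado \cite{ER52} and Berta--Gavalakis--Kontoyiannis \cite{BGK23}}
Each of our two steps has a known ancestor. Lemma \ref{lem:extract} is the end-homogeneous selection with which Erd\H{o}s and Rado begin their proof of Ramsey's theorem. The property it yields is known in probability as being \emph{conditionally identically distributed}, and infinite sequences of this kind are asymptotically exchangeable \cite{Kal88,BPR04}. Lemma \ref{lem:chain} adapts the chain rule proof of the finite de Finetti theorem, due to Brand\~ao and Harrow \cite{BH13} and developed in \cite{BGK23}, where the same bound is proved for exchangeable sequences. Shortening goes back to Plotkin \cite{Plo60}.

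Our observation is that the opening step of Erd\H{o}s and Rado already supplies all that the chain rule needs. We have not seen this combination elsewhere.

\section{Organization of the paper}
Sec.~\ref{sec:prelim} and Sec.~\ref{sec:def} set up notation and definitions. Sec.~\ref{sec:ach} proves achievability and Sec.~\ref{sec:conv} proves the converse. Sec.~\ref{sec:rethink} examines the hypotheses of the converse, Sec.~\ref{sec:sanity} checks a known case, and Sec.~\ref{sec:open} concludes.

\section{Notation and preliminaries}
\label{sec:prelim}
Alphabets are finite, $q=|\cX|\ge2$, and $L\ge2$ is fixed. Logarithms are binary and $\|\cdot\|$ is the $\ell^1$ norm. The set of distributions on $\cX$ is $\Delta(\cX)$, and $e_a$ is the point mass at $a$. Words are underlined and random variables are bold. We write $\bx^t=(\bx_1,\dots,\bx_t)$, with $\bx^0$ empty.

The \emph{joint type} $\tau_{\vx_1,\dots,\vx_k}$ of words of length $n$ is the law of $(\vx_1(J),\dots,\vx_k(J))$ for $J$ uniform on $[n]$. There are at most $(n+1)^{q^k}$ joint types of $k$ words in $\cX^n$. A code is \emph{$P$-constant composition} if all its words have type $P$.

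We use the following standard facts \cite{CK11,Hoe63}.
\begin{itemize}
\item The chain rule for entropy holds, and marginalization does not increase the divergence $D$.
\item (Pinsker) $\|P-Q\|^2\le2D(P\|Q)$. Also, $D(P\|Q)<\infty$ implies $\supp P\subseteq\supp Q$.
\item (Hoeffding) An average of $n$ independent indicators deviates from its mean by more than $\theta$ with probability at most $2e^{-2n\theta^2}$.
\item $\sum_{j\le\alpha n}\binom nj\le2^{nH(\alpha)}$ for $\alpha\le1/2$, where $H$ is the binary entropy.
\end{itemize}

\section{Basic definitions}
\label{sec:def}
\begin{definition}[Adversarial channels]
A channel consists of alphabets $\cX,\cS,\cY$, a function $W\colon\cX\times\cS\to\cY$ applied letter by letter, and nonempty constraint sets $\lambda_\bx\subseteq\Delta(\cX)$ and $\lambda_\bs\subseteq\Delta(\cS)$. The set $\lambda_\bs$ is closed and convex. The types lying in $\lambda_\bx$ are dense in $\lambda_\bx$.
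\end{definition}
The last condition is automatic when $\lambda_\bx$ is a set of types, as in \cite{ZBJ19}. It is used only for achievability.

\begin{definition}[List decodable codes]
A code is a set of words in $\cX^n$ whose types lie in $\lambda_\bx$. Words $\vx_1,\dots,\vx_L$ are \emph{confusable} if $W(\vx_1,\vs_1)=\dots=W(\vx_L,\vs_L)$ for some $\vs_1,\dots,\vs_L\in\cS^n$ whose types lie in $\lambda_\bs$. A code is \emph{$(L-1)$-list decodable} if no $L$ distinct codewords are confusable. The \emph{capacity} $C_{L-1}$ is the limit superior, as $n\to\infty$, of the largest rate $\frac1n\log|\cC|$ of such a code $\cC$.
\end{definition}

\begin{definition}[Confusability set]
An \emph{attack} on $Q\in\Delta(\cX^L)$ is a joint law of $(\bx_1,\dots,\bx_L)\sim Q$ and $(\bs_1,\dots,\bs_L)$ under which $W(\bx_1,\bs_1)=\dots=W(\bx_L,\bs_L)$ almost surely. It is \emph{admissible} if the law of each $\bs_i$ lies in $\lambda_\bs$. Let $\cK^\tl$ be the set of all $Q$ that have an admissible attack. Let $\cJ^\tl(P)$ be the set of all $Q$ whose $L$ marginals equal $P$, and put $\cK^\tl(P)=\cK^\tl\cap\cJ^\tl(P)$.
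\end{definition}
The set $\cK^\tl$ is compact, being a projection of the compact set of admissible attacks. It contains the joint type of every confusable list. It also contains the joint type of $L$ copies of one word, since we may take $\bs_1=\dots=\bs_L$.

\begin{definition}[Complete positivity]
$\CP^\tl(P)$ is the set of finite mixtures $\sum_uw_uP_u^\tl$ of i.i.d.\ laws with $\sum_uw_uP_u=P$. The \emph{gap} at $P$ is
\[\rho(P)=\inf\left\{\|Q-Q'\|\colon Q\in\CP^\tl(P),\ Q'\in\cJ^\tl(P)\setminus\cK^\tl(P)\right\}.\]
\end{definition}

\begin{definition}[Full-dimensional constraints]
\label{def:full}
The set $\lambda_\bs$ is \emph{full-dimensional} if there are $N^\circ$ and $r>0$ such that $N^\circ+v\in\lambda_\bs$ for every $v\in\mathbb R^\cS$ with $\sum_sv(s)=0$ and $\|v\|\le r$.
\end{definition}
This holds whenever $\lambda_\bs$ is cut out by finitely many linear inequalities that some distribution satisfies strictly. In particular, it holds for all the example channels of \cite{ZBJ19} with a positive noise budget.

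\section{Achievability}
\label{sec:ach}
\begin{theorem}[Achievability]
\label{thm:ach}
If $\CP^\tl(P)\not\subseteq\cK^\tl(P)$ for some $P\in\lambda_\bx$, then $C_{L-1}>0$.
\end{theorem}
\begin{proof}
Take $Q=\sum_{u\in\cU}w_uP_u^\tl\in\CP^\tl(P)$ outside $\cK^\tl$. Choose $\gamma>0$ so that $Q$ is at distance more than $(2L+1)\gamma$ from $\cK^\tl$. Choose a type $P'\in\lambda_\bx$ within $\gamma$ of $P$, and let $n$ be large with $nP'$ integral. Put $\theta=\gamma/(2q^L)$ and $M=\lfloor2^{n\theta^2/L}\rfloor$.

Split $[n]$ into chunks indexed by $\cU$, chunk $u$ having size within $1$ of $nw_u$. Draw $M$ words with all letters independent, using $P_u$ in chunk $u$. For any $L$ distinct indices, the expected joint type is within $|\cU|/n\le\gamma/2$ of $Q$. Since $2q^LM^Le^{-2n\theta^2}<1$, Hoeffding's inequality and a union bound give an outcome in which all these joint types are within $\gamma$ of $Q$.

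Each word then has type within $2\gamma$ of $P'$. Change at most $\gamma n$ of its letters to make its type exactly $P'$. Every joint type moves by at most $2L\gamma$, so it stays outside $\cK^\tl$. Hence no word occurs $L$ times, and the distinct words form an $(L-1)$-list decodable code of size at least $M/L$. Thus $C_{L-1}\ge\theta^2/L$.
\end{proof}

\section{Converse}
\label{sec:conv}
\begin{theorem}[Converse]
\label{thm:conv}
Suppose that $\CP^\tl(P)\subseteq\cK^\tl(P)$ for every $P\in\lambda_\bx$.
\begin{enumerate}
\item If $\lambda_\bs$ is full-dimensional, then $C_{L-1}=0$.
\item For any $\lambda_\bs$ and any $P$ with $\rho(P)>0$, there is a constant $M$, independent of $n$, with the following property. Every $P$-constant composition code of size at least $M$ has $L$ distinct codewords whose joint type lies in $\cK^\tl(P)$.
\end{enumerate}
\end{theorem}
Part 2 is the statement established by the argument of \cite{ZBJ19}, which identifies confusability of a list with that of its joint type. Part 1 needs neither the gap nor this identification.

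\subsection{End-coupled subcode extraction}
\begin{definition}[End-coupledness]
Random variables $\bx_1,\dots,\bx_m$ on $\cX$ are \emph{end-coupled} if
\begin{equation}
\label{eqn:end}
P_{\bx^{i-1},\bx_j}=P_{\bx^{i-1},\bx_i}\qquad\text{for all }1\le i\le j\le m.
\end{equation}
Words $\vx_1,\dots,\vx_m$ are end-coupled if their joint type is the law of such a sequence.
\end{definition}

\begin{lemma}[Extraction]
\label{lem:extract}
Let $T=(n+1)^{q^m}$. Every $\cC\subseteq\cX^n$ with $|\cC|\ge(2T)^m$ contains $m$ distinct end-coupled words.
\end{lemma}
\begin{proof}
Put $\cC_0=\cC$. At step $i=1,\dots,m$, group the words $\vx\in\cC_{i-1}$ by $\tau_{\vx_1,\dots,\vx_{i-1},\vx}$. Take a word $\vx_i$ out of a largest group, and let $\cC_i$ be the rest of that group. There are at most $T$ groups, so $|\cC_i|\ge|\cC_{i-1}|/T-1$. By induction $|\cC_i|\ge(2T)^{m-i}$, so every step can be carried out. For $j\ge i$, the words $\vx_i$ and $\vx_j$ were in the same group at step $i$. This is Eqn.~\eqref{eqn:end}.
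\end{proof}

\subsection{The chain rule}
\begin{lemma}[End-coupled implies nearly completely positive]
\label{lem:chain}
Let $k\ge1$, and let $\bx_1,\dots,\bx_{k+L-1}$ be end-coupled with $\bx_1\sim P$. Then there are $t\in\{0,\dots,k-1\}$ and $Q\in\CP^\tl(P)$ such that
\[D\left(P_{\bx_{t+1},\dots,\bx_{t+L}}\,\middle\|\,Q\right)\le\binom L2\frac{\log q}{k}.\]
\end{lemma}
\begin{proof}
Let $h_t=H(\bx_{t+1}|\bx^t)\in[0,\log q]$. Fix $t<k$ and put $\bu=\bx^t$. By Eqn.~\eqref{eqn:end}, the variables $\bx_{t+1},\dots,\bx_{t+L}$ all have the same conditional law $P_{\bx|\bu}$. Define
\[Q_t=\sum_uP_\bu(u)\,P_{\bx|\bu=u}^\tl\in\CP^\tl(P).\]
Then
\begin{align}
D\left(P_{\bx_{t+1},\dots,\bx_{t+L}}\,\middle\|\,Q_t\right)
&\le D\left(P_{\bu,\bx_{t+1},\dots,\bx_{t+L}}\,\middle\|\,P_\bu P_{\bx|\bu}^\tl\right)\label{eqn:marg}\\
&=L\,H(\bx_{t+1}|\bu)-H(\bx_{t+1},\dots,\bx_{t+L}|\bu)\label{eqn:same}\\
&=\sum_{i=0}^{L-1}(h_t-h_{t+i}).\label{eqn:chain}
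\end{align}
Eqn.~\eqref{eqn:marg} is by marginalization, Eqn.~\eqref{eqn:same} uses the common conditional law, and Eqn.~\eqref{eqn:chain} is the chain rule. Summed over $t$, the $i$-th term telescopes:
\[\sum_{t=0}^{k-1}(h_t-h_{t+i})=\sum_{t=0}^{i-1}(h_t-h_{k+t})\le i\log q.\]
So the $k$ divergences add up to at most $\binom L2\log q$. Take the smallest one.
\end{proof}

\begin{theorem}[Generalized Plotkin bound]
\label{thm:plotkin}
For every $\eps>0$ there is $c=c(q,L,\eps)$ with the following property. Every $P$-constant composition code $\cC\subseteq\cX^n$ with $|\cC|\ge(n+1)^c$ has $L$ distinct codewords whose joint type $\tau$ satisfies
\[\|\tau-Q\|<\eps\quad\text{and}\quad\supp\tau\subseteq\supp Q\qquad\text{for some }Q\in\CP^\tl(P).\]
\end{theorem}
\begin{proof}
Take $k=\lceil L^2\eps^{-2}\log q\rceil$, $m=k+L-1$ and $c=m(q^m+1)$. Apply Lemma \ref{lem:extract}, then Lemma \ref{lem:chain}, then Pinsker's inequality.
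\end{proof}

With $\eps\le\rho(P)$ we get $\tau\in\cK^\tl(P)$. This is already the zero-rate conclusion of \cite{ZBJ19}. The next two subsections improve the size bound to a constant and remove the gap.

\subsection{Strictly above the Plotkin point}
\begin{proof}[Proof of Theorem \ref{thm:conv}, part 2]
Fix $0<\eps\le\rho(P)$, and take $k,m$ as in the last proof. Suppose there are arbitrarily large counterexamples. For an integer $b\ge1$, run the proof of Lemma \ref{lem:extract} on one of them, rounding each entry of the joint type down to a multiple of $1/b$ before grouping. Now $T=(b+1)^{q^m}$ does not depend on $n$. A large enough counterexample therefore has $m$ distinct words satisfying Eqn.~\eqref{eqn:end} up to $1/b$ in each entry.

As $b\to\infty$, their joint types have a limit point in $\Delta(\cX^m)$, which is end-coupled with marginal $P$. By Lemma \ref{lem:chain} and Pinsker's inequality, some $L$ consecutive variables of the limit have a law at distance less than $\eps$ from $\CP^\tl(P)$. The same then holds for the corresponding $L$ words at some finite $b$. Their joint type lies in $\cK^\tl(P)$, a contradiction.
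\end{proof}

\subsection{At and above the Plotkin point}
We first turn an attack on a distribution into actual noise words.
\begin{lemma}[Rounding]
\label{lem:round}
Take an attack on $Q$ with noise marginals $P_{\bs_1},\dots,P_{\bs_L}$. Let $\vx_1,\dots,\vx_L\in\cX^n$ have joint type $\tau$ with $\supp\tau\subseteq\supp Q$. Then there are $\vs_1,\dots,\vs_L\in\cS^n$ with $W(\vx_1,\vs_1)=\dots=W(\vx_L,\vs_L)$ and
\[\|\tau_{\vs_i}-P_{\bs_i}\|\le\|\tau-Q\|+(q|\cS|)^L/n\qquad\text{for all }i.\]
\end{lemma}
\begin{proof}
Write the attack as $Q(\alpha)V(\sigma|\alpha)$, with $\alpha\in\cX^L$ and $\sigma\in\cS^L$. For each $\alpha\in\supp\tau$, round the numbers $n\tau(\alpha)V(\sigma|\alpha)$ up or down so that their sum over $\sigma$ remains $n\tau(\alpha)$. Among the positions where the words read $\alpha$, assign the noise tuple $\sigma$ to that many. Only tuples with $V(\sigma|\alpha)>0$ are used, so the outputs agree. The joint type of the $2L$ words is within $(q|\cS|)^L/n$ of $\tau V$, and $\|\tau V-QV\|=\|\tau-Q\|$. Now marginalize.
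\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}, part 1]
Let $N^\circ,r$ be as in Definition \ref{def:full}. Fix $0<\delta<1/2$, and put $\eps=\delta r/2$ and $c=c(q,L,\eps)$. Consider an $(L-1)$-list decodable code of length $n\ge(q|\cS|)^L/\eps$.

\smallskip\noindent\textbf{Shortening.}
In each codeword, of type $P$ say, mark the first $n_a=\lceil\delta nP(a)\rceil$ occurrences of every letter $a$. Put two codewords in the same class if they have the same type, the same marked positions, and the same letters there. At most $\delta n+q$ positions are marked, so there are at most $2^{n(H(\delta)+\delta\log q+o(1))}$ classes. We claim that every class has fewer than $(n+1)^c$ words. This gives $C_{L-1}\le H(\delta)+\delta\log q$, and letting $\delta\to0$ finishes the proof.

\smallskip\noindent\textbf{Finding a list.}
Suppose a class of type $P\in\lambda_\bx$ has at least $(n+1)^c$ words. Deleting the marked positions leaves a constant composition code of the same size and of some length $n'\le n$. Theorem \ref{thm:plotkin} gives $L$ of its words, with joint type $\tau'$, and a completely positive $Q'$. Restore the marked positions and set
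\[\tau=\frac{n'}n\tau'+\sum_a\frac{n_a}ne_a^\tl,\qquad Q=\frac{n'}nQ'+\sum_a\frac{n_a}ne_a^\tl.\]
Then $\tau$ is the joint type of $L$ distinct codewords, $\|\tau-Q\|<\eps$, and $\supp\tau\subseteq\supp Q$. Both $\tau$ and $Q$ have marginals $P$. Since $n_a/n\ge\delta P(a)$, we can write
\[Q=(1-\delta)Q''+\delta\sum_aP(a)e_a^\tl\qquad\text{with }Q''\in\CP^\tl(P).\]

\smallskip\noindent\textbf{Confusing it.}
By hypothesis, $Q''$ has an attack with noise marginals $N_i\in\lambda_\bs$. Attack $\sum_aP(a)e_a^\tl$ with one common noise letter of law $N^\circ$. The mixture is an attack on $Q$ with noise marginals $(1-\delta)N_i+\delta N^\circ$. Lemma \ref{lem:round} gives noise words that send our $L$ codewords to one output, with
\[\tau_{\vs_i}=(1-\delta)N_i+\delta(N^\circ+v_i),\qquad\sum_sv_i(s)=0,\qquad\|v_i\|\le2\eps/\delta=r.\]
These types lie in $\lambda_\bs$ by convexity. So the list is confusable, and this contradiction proves the claim.
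\end{proof}

\section{Rethinking the converse}
\label{sec:rethink}
The criterion holds for every $\lambda_\bs$ if James is allowed an arbitrarily small slack. Let $\lambda_\bs^\eta$ be the set of distributions within distance $\eta$ of $\lambda_\bs$.
\begin{corollary}
\label{cor:slack}
For any channel, $\CP^\tl(P)\not\subseteq\cK^\tl(P)$ for some $P\in\lambda_\bx$ if and only if the capacity under the noise constraint $\lambda_\bs^\eta$ is positive for some $\eta>0$.
\end{corollary}
\begin{proof}
Each $\lambda_\bs^\eta$ is closed, convex and full-dimensional. By compactness, the associated confusability sets decrease to $\cK^\tl$ as $\eta\downarrow0$. Apply Theorem \ref{thm:ach} and part 1 of Theorem \ref{thm:conv}.
\end{proof}

With neither slack nor an interior point, the converse can fail.
\begin{example}
\label{ex:false}
Let $\cX=\cY=\{0,1\}$, with no input constraint. In both channels below, every distribution lies in $\cK^\tl$, and yet $C_{L-1}=1$.
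\begin{enumerate}
\item Take $\cS=\{0,1\}$, $W(x,s)=x\oplus s$ and $\lambda_\bs=\{(1/2,1/2)\}$. Putting $\bs_i=\bx_i\oplus\by$, with $\by$ an independent fair bit, is an admissible attack on any $Q$. But for odd $n$ no noise word is admissible, so all of $\{0,1\}^n$ is list decodable.
\item Take $\cS=\{0,1,2\}$, $W(x,0)=x$, $W(x,1)=W(x,2)=0$ and $\lambda_\bs=\{N\colon N(1)=\sqrt2\,N(2)\}$. The law $N\in\lambda_\bs$ with $N(0)=0$ gives an admissible attack on any $Q$. But the only type in $\lambda_\bs$ is $e_0$, so the channel is noiseless at every blocklength.
\end{enumerate}
\end{example}

\section{Sanity check}
\label{sec:sanity}
Take $L=4$ and let James flip a fraction $p$ of the bits. Let $\by$ be the majority of four i.i.d.\ Bernoulli$(w)$ bits, with ties broken by a fair coin. Each bit differs from $\by$ with probability $z+z^2\le5/16$, where $z=w(1-w)$. So for $p\ge5/16$ every completely positive distribution has an admissible attack. No choice of $\by$ does better on average over the four bits, so for $p<5/16$ the uniform product distribution has none. Hence $C_3>0$ exactly when $p<5/16$, which is Blinovsky's value \cite{Bli86}.

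\section{Concluding remarks and open problems}
\label{sec:open}
The criterion of \cite{ZBJ19} follows from the pigeonhole principle and the chain rule. We end with two questions.
\begin{enumerate}
\item Part 2 of Theorem \ref{thm:conv} uses compactness. What is the true dependence of $M$ on $\rho(P)$?
\item By Example \ref{ex:false}, the exact converse can fail when $\lambda_\bs$ has no interior point and only the inclusion $\CP^\tl(P)\subseteq\cK^\tl(P)$ is assumed. For which such sets does it still hold? Neither \cite{ZBJ19} nor this paper decides that.
\end{enumerate}

\end{document}
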